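\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remarq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\Large\bf Recurrence, transience and localisation of time-inhomogeneous diffusions in a self-similar random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} We study a Brownian motion in $\R^d$ moving in the potential $W(x)/t^\beta$, where $W$ is a fractional Brownian field of index $H$, and we determine its phase diagram for all $d$, $H$ and $\beta$. The process is bounded when $\beta<0$. When $\beta\geq0$ it is recurrent if $d\leq2$ or $\beta<H/d$, and transient otherwise. It is diffusive when $\beta\geq H/2$. When $0<\beta<H/2$, the highest barrier climbed before time $t$ is almost surely equivalent to $(1-2\beta/H)\,t^\beta\ln t$, and the process is in equilibrium in the wells of that depth. For the time-inhomogeneous Brox diffusion this proves the behaviour conjectured by Offret for $\beta<1/4$, with an explicit limit distribution and an iterated logarithm law.}\\

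{\small\noindent{\bf R\'esum\'e :} Nous d\'eterminons le diagramme de phases d'un mouvement brownien de $\R^d$ dans le potentiel $W(x)/t^\beta$, o\`u $W$ est un champ brownien fractionnaire d'indice $H$. Le processus est born\'e si $\beta<0$. Pour $\beta\geq0$, il est r\'ecurrent si $d\leq2$ ou $\beta<H/d$, et transient sinon. Il est diffusif si $\beta\geq H/2$, et localis\'e dans les puits de profondeur $(1-2\beta/H)\,t^\beta\ln t$ si $0<\beta<H/2$. Cela d\'emontre en particulier une conjecture d'Offret.}

\section{Introduction}

This paper deals with a Brownian particle in a random landscape whose strength is a power of time:
\begin{equation}\label{process}
dX_t=dB_t-\frac12\,\frac{\nabla W(X_t)}{t^\beta}\,dt,\quad t\geq1,\quad X_1=x_0\in\R^d.
\end{equation}
Here $\beta\in\R$, and $W$ is a fractional Brownian field of index $H\in(0,1)$, independent of the Brownian motion $B$. Thus $W$ is a continuous centred Gaussian field on $\R^d$, $W(0)=0$, and $W(x)-W(y)$ has variance $|x-y|^{2H}$. As $W$ is not differentiable, (\ref{process}) stands for the diffusion with generator $\frac12e^{W/t^\beta}\dv(e^{-W/t^\beta}\nabla)$. One may think of $t^\beta$ as a temperature. We ask for which parameters $X$ is recurrent, transient or trapped, how far it travels by time $t$, and what its distribution looks like.

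Gradinaru and Offret \cite{GO} answered these questions on the line for the deterministic potentials $c\,|x|^{\alpha+1}/t^\beta$. They found a phase transition along the line $2\beta=\alpha+1$ (for the related random walks, see Menshikov and Volkov \cite{MV} and Ngoc and Nguyen \cite{NN}). They also proposed to replace the power function by a self-similar process. The index $H$ then plays the part of $\alpha+1$, and the critical line becomes $2\beta=H$.

The case $\beta=0$ is classical. For $d=1$ and $H=1/2$, $X$ is the diffusion of Brox \cite{Br}, the continuous analogue of Sinai's walk \cite{Si}. It is localised in a well at a distance of order $\ln^2t$. The limit distribution was computed by Kesten \cite{Ke} and Golosov \cite{Go}, the fluctuations in the well by Tanaka \cite{Ta1}, and the iterated logarithm law is due to Hu and Shi \cite{HS}. Multidimensional models with logarithmic scaling were studied by Durrett \cite{Du} and Mathieu \cite{Ma1,Ma2}. Recurrence holds in every dimension, by Tanaka \cite{Ta2} for $H=1/2$ and by Kusuoka, Takahashi and Tamura \cite{KTT} in general.

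For $\beta\neq0$, the results known to us are those of Offret \cite{Of}, for $d=1$, $H=1/2$ and $\beta\geq1/4$. He proved that $X_t/\sqrt t$ is asymptotically Gaussian when $\beta>1/4$, and that its distribution approaches a stationary family of random measures when $\beta=1/4$. The case $\beta<1/4$ was left open. In \cite{Of}, \S3.2, he conjectured localisation and a displacement of order $t^{2\beta}\ln^2t$ for $0\leq\beta<1/4$, and almost sure convergence for $\beta<0$. He also raised the questions of other self-similar potentials and of higher dimensions, where the scale function used in \cite{Of} is not available. Comparison principles now exist for walks among conductances which increase in time (see Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK}, and Li and Park \cite{LP}). They do not cover (\ref{process}), because $e^{-W/t^\beta}$ increases at some points and decreases at others.

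We prove Offret's conjectures, and we obtain the phase diagram for all $d$, $H$ and $\beta$. It is shown in Figure \ref{diagram}.

\begin{figure}[!ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
 & $\beta<0$ & $0<\beta<H/2$ & $\beta=H/2$ & $\beta>H/2$\\ \hline
order of $|X_t|$ & $1$ & $(t^\beta\ln t)^{1/H}$ & $\sqrt t$ & $\sqrt t$\\
distribution & & Gibbs, in deep wells & random, stationary & Gaussian\\ \hline
$d\leq2$ & trapped & recurrent & recurrent & recurrent\\ \hline
$d\geq3$ & trapped & recurrent if $\beta<H/d$ & transient & transient\\
 & & transient if $\beta\geq H/d$ & &
\end{tabular}
\caption{The phase diagram of (\ref{process})}\label{diagram}
\end{figure}

Under the critical line, the relevant height is
\[
h_t=\Big(1-\frac{2\beta}H\Big)\,t^\beta\ln t.
\]
Heuristically, $W$ varies by $t^\beta$ over a distance $t^{\beta/H}$, which the particle covers in a time $t^{2\beta/H}$. By time $t$ it has therefore made $t^{1-2\beta/H}$ attempts to climb a barrier of height $h$, each with probability of success $\exp(-h/t^\beta)$. We show that the largest rise of $W(X)$ before time $t$ is almost surely equivalent to $h_t$. We also show that the distribution of $X_t$ is close, in total variation, to a mixture of Gibbs measures on the wells of depth $h_t$. On the line a single well carries the mass. For instance, if $d=1$, $H=1/2$ and $0<\beta<1/4$, then $X_t/((1-4\beta)^2t^{2\beta}\ln^2t)$ converges to the Kesten--Golosov distribution, and
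\[
\limsup_{t\to\infty}\frac{X_t}{t^{2\beta}\ln^2t\,\ln\ln t}=\frac{8(1-4\beta)^2}{\pi^2}\quad\mbox{a.s.}
\]

In dimension $d\geq3$ a second transition takes place at $\beta=H/d$, strictly inside the localised phase. The wells have volume $t^{d\beta/H+o(1)}$. Along a sequence of scales the origin is nearly at the bottom of its well, and the particle has time to find it when $d\beta/H<1$. At $\beta=H/d$ the logarithmic corrections decide in favour of transience.

The main difficulty is that $W/t^\beta$ changes by a multiple of $\ln t$ between times $t$ and $2t$, which is the size of the barriers themselves. So the potential cannot be frozen. We use instead three estimates, valid for a deterministic continuous potential: on the rises of the potential along the path, on exit times, and on the production of entropy. They depend on the roughness of the potential only through a ratio $N$ of two lengths, and self-similarity allows us to take $N\leq t^\ve$. Several ingredients are borrowed. Poincar\'e inequalities along paths and the evolution of the free energy come from simulated annealing (Holley, Kusuoka and Stroock \cite{HKS}, Miclo \cite{Mi}). The reduction to a fixed landscape at low temperature goes back to \cite{Br,Ma1}, and the use of ergodicity of the scaling to \cite{Ta2,KTT}. The estimate which settles $\beta=H/d$ rests on an argument of Molchan \cite{Mo}.

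Two finer questions remain open when $d\geq2$. For $\beta<0$ we prove that $X$ is bounded and that $W(X_t)$ converges, but we obtain the convergence of $X_t$ itself only for $d=1$. For $0<\beta<H/2$ we do not identify the weights of the wells.

Section 2 contains the scaling relation and the properties of $W$ that we need. In Section 3 we construct the diffusion and prove the three estimates. The main results are stated and proved in Section 4. The Appendix gives the short time estimates used in the construction.

\section{Scaling and properties of the environment}

We write $\B(x,r)$ for the open ball, $\B_r:=\B(0,r)$, $Q_R:=(-R,R)^d$, and $\tau_R$ for the exit time from $Q_R$. The oscillation of $w$ on $D$ is $\osc_Dw$, and $\|\cdot\|$ is the total variation distance. Unless otherwise stated, $c$ and $C$ are positive constants which depend only on $d,H,\beta$ and may change from line to line.

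\subsection{Scaling}

Set $\gamma:=H/2$ and let $\mathcal W$ be the set of functions $w:\R^d\to\R$ such that
\[
A(w):=\sup_{R\geq1}\ \sup_{y\neq z\in Q_R}\frac{|w(y)-w(z)|}{R^{1-\gamma}|y-z|^\gamma}<\infty,
\]
with the topology of locally uniform convergence. Note that $\osc_{\B(x,\rho)}w\leq CA(w)(1+|x|+\rho)$. Let $\mathcal S\subset\mathcal W$ consist of the smooth functions which are bounded together with all their derivatives. For $w\in\mathcal S$ and $s>0$, let $P^w_{s,x}$ be the distribution of the solution of (\ref{process}) with potential $w$, equal to $x$ up to time $s$. We put
\[
V_u:=w/u^\beta,\qquad\mu_u(dy):=e^{-V_u(y)}dy,\qquad w_a(y):=a^{-H}w(ay).
\]
By Brownian scaling,
\begin{equation}\label{scaling}
\mbox{under }P^w_{s,x},\quad(X_{a^2t}/a)_t\ \mbox{ has distribution }\ P^{w'}_{s/a^2,\,x/a},\quad\mbox{with}\quad w':=a^{H-2\beta}w_a.
\end{equation}

\subsection{The fractional Brownian field}

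Probability and expectation for $W$ are denoted by $\mathbf P$ and $\mathbf E$. Each $W_a$ is distributed as $W$.

\begin{lem}\label{env}
\begin{enumerate}
\item[i)] $A(W)$ has moments of all orders and, a.s., $A(W_a)\leq(\ln a)^{1/4}$ for all large $a$.
\item[ii)] For $\eta>0$, let $\mathcal G_\eta$ be the set of $a=2^k$, $k\geq1$, such that $\big|W_a(y)-|y|\big|\leq\eta$ for all $|y|\leq1$. A.s., for all $0<\theta<\theta'$, the set $\mathcal G_\eta$ meets $[t^\theta,t^{\theta'}]$ for all large $t$.
\item[iii)] Let $I_L:=\int_{\B_L}e^{-W(y)}dy$. Then $\mathbf E[1/I_L]\leq CL^{H-d}$ for $L\geq4$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} i) The $\gamma$-H\"older seminorm of $W$ on $Q_1$ has all moments by Kolmogorov's criterion. The seminorm on $Q_{2^j}$ is distributed as $2^{j(H-\gamma)}$ times this variable, and $\sum_j2^{j(H-1)}<\infty$. This gives the moments. The second claim follows from the Borel--Cantelli lemma, since $A(W_a)\leq CA(W_{2^k})$ for $2^k\leq a\leq2^{k+1}$.

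ii) The stationary Gaussian sequence $(W_{2^k})$ is mixing, because $\mathbf E[W(x)W_a(y)]=O(a^{-H}+a^{H-1})$ as $a\to\infty$. The spectral density of $W$ is $c|\xi|^{-2H-d}$, so its Cameron--Martin space contains every function of ${\rm C}_c^\infty$ vanishing at $0$. Hence $\mathbf P(2\in\mathcal G_\eta)>0$. By the ergodic theorem, $\{k:2^k\in\mathcal G_\eta\}$ has a positive asymptotic density, which implies the claim.

iii) We follow the idea of \cite{Mo}. For $x\in\B_{2L}$ we have $\B_{2L}\subset\B(x,4L)$, so stationarity of the increments gives $\mathbf E[e^{-W(x)}/I_{2L}]\geq\mathbf E[1/I_{4L}]$. Integrating over $\B_{2L}\setminus\B_L$, we get for $L\geq1$
\[
cL^d\,\mathbf E\Big[\frac1{I_{4L}}\Big]\leq\mathbf E\Big[1-\frac{I_L}{I_{2L}}\Big]\leq\mathbf E\Big[\ln\frac{I_{2L}}{I_L}\Big]\leq d\ln2+\mathbf E[\osc_{\B_{2L}}W]\leq CL^H.
\]
\hfill$\Box$\\

Given $w$, the {\sl well} $U_h(y)$ is the connected component of $\{w<w(y)+h\}$ which contains $y$. The {\sl depth} of $y$ is the supremum of the $h>0$ such that $w\geq w(y)$ on $U_h(y)$, or $0$ if there is no such $h$. Let $\M_h$ be the set of points of depth at least $h$. Since $U_h(y)=\bigcup_{h'<h}U_{h'}(y)$, we have $y\in\M_h$ if and only if $w\geq w(y)$ on $U_h(y)$. We call $w\in\mathcal W$ {\sl generic} if $w(0)=0$ and
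\begin{enumerate}
\item[a)] the connected components of the sets $\{w<a\}$ are bounded;
\item[b)] distinct local minima have distinct values, so do distinct local maxima, and $0$ is not a local extremum;
\item[c)] no point has depth exactly $1$;
\item[d)] when $d=1$, $\M_1$ meets both half-lines.
\end{enumerate}

\begin{lem}\label{wells}
$W$ is a.s. generic. If $w$ is generic and $h>0$, the wells $U_h(b)$, $b\in\M_h$, are disjoint, $\M_h$ is locally finite, and each $b\in\M_h$ is the only minimiser of $w$ on the closure of $U_h(b)$.
\end{lem}

\noindent{\bf Proof.} Properties a) and d) follow from Lemma \ref{env} ii), applied to $W$ and $-W$. A continuous Gaussian process on a compact metric space, whose increments have nonzero variances, has a.s. a unique maximiser (\cite{KP}, Lemma 2.6). Applying this to $\pm W$ on unions of two rational closed balls, we see that distinct local minima (or maxima) have distinct values, and that local extrema are countable. The probability that $y$ is a local extremum does not depend on $y$. The probability that some point has depth $h>0$ does not depend on $h$. By countability and Fubini's theorem both are zero.

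Let $b,b'\in\M_h$ with $w(b)<w(b')$. If their wells met, $U_h(b')$ would contain $U_h(b)$, hence $b$, which is impossible. Local finiteness follows, since $w$ is locally uniformly continuous. The last claim follows from b).\hfill$\Box$

\section{Preliminary study of the diffusion}

For $w\in\mathcal S$, the density $p_u$ of $X_u$ and the function $f_u:=p_ue^{V_u}$ satisfy the forward equation
\begin{equation}\label{forward}
\partial_up_u=\tfrac12\dv\big(e^{-V_u}\nabla f_u\big).
\end{equation}
In particular, a function of the form $k(u)e^{-V_u}$ is a supersolution wherever it is nondecreasing in $u$. Integration by parts gives, on $\R^d$ or on a smooth bounded domain with Dirichlet condition,
\begin{equation}\label{energy}
\frac d{du}\int f_u^2\,d\mu_u=-\int|\nabla f_u|^2\,d\mu_u+\int(\partial_uV_u)f_u^2\,d\mu_u.
\end{equation}

\subsection{Construction of the process}

The following bounds involve no derivative of $w$. They are proved in the Appendix.

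\begin{lem}\label{smooth}
Let $w\in\mathcal S$, $0<s<t\leq4s$ and $K:=s^{-\beta}\osc_{\R^d}w$. Let $p$ be the transition density and $P^w_{s,t}$ the transition operator.
\begin{enumerate}
\item[i)] $P^w_{s,x}(\sup_{u\leq t}|X_u-x|\geq\rho)\leq C\exp(CK-c\rho^2/(t-s))$.
\item[ii)] $p(s,x;t,y)\leq C(t-s)^{-d/2}\exp(CK-c|x-y|^2/(t-s))$.
\item[iii)] There is a constant $\ve_0>0$ such that $p(s,x;t,y)\geq c(t-s)^{-d/2}$ if $K\leq\ve_0$ and $|x-y|\leq2\sqrt{t-s}$.
\item[iv)] If $w,w'\in\mathcal S$ are bounded by $M$ and $\varphi,\psi\in{\rm C}_c^\infty$, then
\[
\Big|\int\varphi\,(P^w_{s,t}\psi-P^{w'}_{s,t}\psi)\,dx\Big|\leq C_{s,t,M}\|w-w'\|_\infty\|\varphi\|_2\|\nabla\psi\|_2.
\]
\end{enumerate}
\end{lem}

\begin{prop}\label{existence}
The family $(P^w_{s,x})$ has a unique extension to $w\in\mathcal W$ which is weakly continuous in $(w,s,x)$. For each $w$ it is a nonexplosive strong Markov family, it satisfies (\ref{scaling}), and $x\mapsto P^w_{s,x}(X_t\in\cdot)$ is continuous in total variation for $t>s$. If $w-w'$ is constant on an open set, the two processes killed on leaving this set have the same distribution. For $s<t\leq4s$,
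\begin{equation}\label{exit}
P^w_{s,x}\Big(\sup_{u\leq t}|X_u-x|\geq\rho\Big)\leq C\exp\Big(Cs^{-\beta}\osc_{\B(x,\rho)}w-\frac{c\rho^2}{t-s}\Big).
\end{equation}
If $w$ is bounded, parts ii) and iii) of Lemma \ref{smooth} hold for almost every $y$.
\end{prop}

\noindent{\bf Proof.} For $w\in\mathcal S$, (\ref{exit}) is Lemma \ref{smooth} i) applied to $\chi\cdot(w-w(x))$, where the cut-off $\chi$ equals $1$ on $\B(x,\rho)$ and has a slightly larger support. Now let $w^m\in\mathcal S$ converge to $w\in\mathcal W$, and let $(s_m,x_m)\to(s,x)$.

{\sl Step a).} As $w$ grows at most linearly, (\ref{exit}) shows that, on a bounded time interval, the processes stay in a large ball with high probability. Applied on short intervals, it then controls their moduli of continuity. So the sequence $P^{w^m}_{s_m,x_m}$ is tight.

{\sl Step b).} We claim that, for $t>s$,
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{m\to\infty}\sup_{|s'-s|+|x'-x|\leq\delta}\big\|P^{w^m}_{s',x'}(X_t\in\cdot)-P^{w^m}_{s,x}(X_t\in\cdot)\big\|=0.
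\end{equation}
The distance decreases with $t$, so we may take $t$ close to $s$. By (\ref{exit}) we may then, with an arbitrarily small error, cut off $w^m-w^m(x)$ outside a small ball, so that $K\leq\ve_0$ at all the times involved. Run the earlier process until the later one starts. When the two are at distance $D$, run them for a time $D^2$ under a maximal coupling, and repeat. By Lemma \ref{smooth}, each attempt succeeds with probability at least $c$, and multiplies the distance by more than $L$ with probability at most $Ce^{-cL^2}$. If $\delta$ is small enough in terms of $n$ and $L$, the processes therefore meet before $t$ with probability at least $1-(1-c)^n-C(n+1)e^{-cL^2}$. This proves (\ref{equi}).

{\sl Step c).} Let $t\leq4s$ and $\varphi,\psi\in{\rm C}_c^\infty$. By Lemma \ref{smooth} iv), the integrals $\int\varphi\,P^{\chi w^m}_{s,t}\psi$ converge for every cut-off $\chi$. By Step a), so do the integrals $\int\varphi\,P^{w^m}_{s,t}\psi$. With (\ref{equi}), it follows that $P^{w^m}_{s,t}\psi(x)$ converges, locally uniformly in $(s,x)$, to a continuous limit. Hence $P^{w^m}_{s_m,x_m}$ converges to a Markov distribution. Interlacing two sequences shows that the limit depends only on $(w,s,x)$. A diagonal argument gives its continuity, and therefore the strong Markov property. The other assertions pass to the limit when $w$ is approximated by mollification and, if it is unbounded, cut-off.\hfill$\Box$

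\begin{remarq}\label{dim1}
For $d=1$ this is the process of \cite{Br,Of}. Indeed, suppose that $F(u,y)$ and $G:=e^{-V_u}\partial_yF$ are ${\rm C}^1$. Applying It\^o's formula to $F(u,0)+\int_0^ye^{w^m(z)/u^\beta}G(u,z)\,dz$ and letting $m\to\infty$, we see that
$F(t,X_t)-\int_s^t(\partial_uF+\frac12e^{V_u}\partial_yG)(u,X_u)\,du$
is a local martingale. This martingale problem defines the process in \cite{Of}, where its solution is shown to be unique.
\end{remarq}

\begin{lem}\label{lower}
For every $K\geq1$ there is $c_K>0$ such that, if $A(w)\leq K$, $|x|\leq K$ and $u\in[2,4]$, then $P^w_{1,x}(X_u\in dy,\ \tau_{K+2}>u)\geq c_K\,dy$ on $\B_1$.
\end{lem}

\noindent{\bf Proof.} Let $v\geq1\geq r$ and $L\geq4$, and suppose that $\osc_{\B(z,2Lr)}w\leq\ve_0v^\beta$. Cut off the potential and decompose at the exit time from $\B(z,Lr)$. By Lemma \ref{smooth} ii) and iii), the process started from $(v,z)$ and killed at this time has, at time $v+r^2$, a density at least $cr^{-d}-C(Lr)^{-d}$ on $\B(z,2r)$. Fix $L$ so that this is at least $cr^{-d}/2$. It remains to chain $n$ such steps along a segment, with $r^2=(u-1)/n$ and $n$ large in terms of $K$.\hfill$\Box$

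\subsection{Three estimates in a fixed potential}

Fix $w\in\mathcal W$. We say that $(r,R)$ is {\sl admissible on} $[s,t]$ if $8r\leq R$, $4r^2\leq s$ and
\begin{equation}\label{adm}
|w(y)-w(z)|\leq T:=\min(s^\beta,t^\beta)\quad\mbox{for all }y,z\in Q_R\mbox{ with }|y-z|\leq8r.
\end{equation}
This is assumed throughout the subsection, and we set $N:=R/r$. Then
\begin{equation}\label{oscN}
\osc_{Q_R}w\leq CNT.
\end{equation}
Extend $w|_{Q_R}$ by reflections to a $4R$-periodic function $\bar w$. It satisfies (\ref{adm}) on the whole space, and so do its mollifications, which belong to $\mathcal S$. Let $\bar P_{s,x}$ be the distribution of the diffusion with potential $\bar w$, projected on the torus $\T:=\R^d/4R\mathbb Z^d$. It coincides with $P^w_{s,x}$ up to $\tau_R$. By (\ref{exit}), there is $c\in(0,1)$ such that
\begin{equation}\label{stay}
\bar P_{v,z}\big(X\mbox{ stays in }\B(z,r)\mbox{ during }[v,v+cr^2]\big)\geq\tfrac12,\qquad v\in[s,t],\ z\in\T.
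\end{equation}

\begin{lem}\label{upper}
Let $x,y_0\in\T$ and $u\in(s,t]$, with $u\geq s+r^2$ or $|x-y_0|\geq2r$. Under $\bar P_{s,x}$, the distribution of $X_u$ has on $\B(y_0,r)$ a density
\[
p_u\leq Cr^{-d}\,\bar P_{s,x}\big(X\mbox{ visits }\overline\B(y_0,2r)\mbox{ during }[s\vee(u-r^2),u]\big).
\]
\end{lem}

\noindent{\bf Proof.} Let $\sigma_1$ be the first time, from $s\vee(u-r^2)$ on, at which $X\in\overline\B(y_0,2r)$. Let $\sigma_{i+1}$ be the first return to this ball after the exit from $\B(y_0,3r)$ which follows $\sigma_i$. If $X_u\in\B(y_0,r)$, then $X$ stays in $\B(y_0,3r)$ during $[\sigma_i,u]$ for some $i$. Either $\sigma_i=u-r^2$ or $|X_{\sigma_i}-y_0|=2r$. In both cases Lemma \ref{smooth} ii), applied to a cut-off potential, bounds the conditional density of this contribution by $Cr^{-d}$. By (\ref{stay}), the mean number of $i$ with $\sigma_i\leq u$ is at most $C\bar P_{s,x}(\sigma_1\leq u)$.\hfill$\Box$\\

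The first estimate concerns the largest rise of the potential along the path,
\[
\Gamma(s,t):=\sup_{s\leq u\leq v\leq t}\big(w(X_v)-w(X_u)\big).
\]
Note that $\Gamma(s,t)\leq\Gamma(s,u)+\Gamma(u,t)$.

\begin{prop}[Rises]\label{rise}
Let $T_+:=\max(s^\beta,t^\beta)$. For $x\in Q_R$ and $h>0$,
\[
P^w_{s,x}\big(\Gamma(s,(t-r^2)\wedge\tau_R)\geq h\big)\leq C\,\frac t{r^2}\,N^{d+1}e^{-h/T_+}.
\]
\end{prop}

\noindent{\bf Proof.} Let $\sigma_j$, $j\geq0$, be the first time at which $\bar w(X)=\bar w(x)-jT$. By (\ref{oscN}), only $CN$ of these levels can be reached. If there is a rise of height $h$, then for some $j$ the process $\bar w(X)$ reaches $\bar w(X_{\sigma_j})+h-T$ after $\sigma_j$. It is thus enough to show that, for all $v\in[s,t]$, $x\in\T$ and $h$,
\begin{equation}\label{onerise}
\bar P_{v,x}\big(\bar w(X_u)\geq\bar w(x)+h\mbox{ for some }u\in[v,t-r^2]\big)\leq C\,\frac t{r^2}\,N^de^{-h/T_+}.
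\end{equation}
We may assume that $\bar w(x)=0$ and $h\geq6T$. The probability is unchanged if the potential is replaced by $\bar w\wedge h$, which we then mollify. So it suffices to consider a smooth periodic potential $w\leq h$, satisfying (\ref{adm}) everywhere and $w(x)<T$, and to bound the probability that $w(X)$ exceeds $h-T$.

The set $\{w\geq2T\}$ is at distance at least $8r$ from $x$. By Lemma \ref{upper}, $p_u\leq M:=Cr^{-d}$ on this set for all $u\in(v,t]$. Put
\[
q_u:=M\exp\Big(-(w-2T)\,u^{-\beta}+h\,(u^{-\beta}-v^{-\beta})^+\Big).
\]
On $\{w>2T\}$ this function is nondecreasing in $u$. This is clear if $\beta\geq0$, and it follows from $w\leq h$ if $\beta<0$. Hence $q$ is a supersolution of (\ref{forward}) there. It dominates $p$ on $\{w=2T\}$, and $p$ vanishes on $\{w\geq 2T\}$ at time $v$. The maximum principle gives $p\leq q$ on $\{w>2T\}$, whence
\[
p_u\leq Me^4e^{-h/T_+}\quad\mbox{on }\{w\geq h-2T\}.
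\]
The mean time spent in the last set before $t$ is at most $CtN^de^{-h/T_+}$. By (\ref{stay}), once $w(X)$ exceeds $h-T$, the process spends a time $cr^2$ in that set with probability at least $1/2$. This proves (\ref{onerise}).\hfill$\Box$

\begin{prop}[Exit times]\label{dirichlet}
Let $D\subset Q_R$ be open. Assume that $\int f^2d\mu_u\leq\Lambda\int|\nabla f|^2d\mu_u$ for all $f\in{\rm C}_c^\infty(D)$ and $u\in[s,t]$. Then
\[
P^w_{s,x}\big(X\mbox{ stays in }D\mbox{ during }[s,t]\big)\leq\exp\Big(CN-\frac{t-s-r^2}{2\Lambda}\Big).
\]
\end{prop}

\noindent{\bf Proof.} The event is open, and mollification multiplies $\Lambda$ by a factor tending to $1$. So we may assume that the potential is smooth and, by exhaustion, that $D$ is smooth. Add a constant so that $\min\bar w=0$. By (\ref{oscN}),
\begin{equation}\label{work}
0\leq V_u\leq CN\quad\mbox{and}\quad\int_s^t\sup|\partial_uV_u|\,du\leq CN.
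\end{equation}
Let $f_u$ be the density of the killed process with respect to $\mu_u$. At time $s+r^2$, Lemma \ref{upper} gives $\int f_u^2d\mu_u\leq Cr^{-d}e^{CN}$. By (\ref{energy}) and Gronwall's lemma, $\int f_t^2d\mu_t\leq Cr^{-d}e^{CN-(t-s-r^2)/\Lambda}$. The Cauchy--Schwarz inequality and $\mu_t(D)\leq CR^d$ give the result.\hfill$\Box$

\begin{prop}[Entropy production]\label{entropy}
Start the diffusion on $\T$ at time $s$ from any distribution. Write the distribution of $X_u$ as $g_u^2\,d\mu_u$, where $g_u\geq0$ and $\mu_u$ is defined with $\bar w$. Then $g_u\in{\rm H}^1(\T)$ for almost every $u\in[s+r^2,t]$, and
\[
\int_{s+r^2}^t\int_\T|\nabla g_u|^2\,d\mu_u\,du\leq CN.
\]
\end{prop}

\noindent{\bf Proof.} The left hand side does not change when a constant is added to $\bar w$, so we may assume (\ref{work}). For a smooth potential, the free energy $F(u):=\int_\T p_u(\ln p_u+V_u)$ satisfies
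\[
F'(u)=-2\int_\T|\nabla g_u|^2d\mu_u+\int_\T p_u\,\partial_uV_u.
\]
For $u\geq s+r^2$, Jensen's inequality and Lemma \ref{upper} give $-d\ln(4R)\leq\int p_u\ln p_u\leq\ln(Cr^{-d})$. So $F$ varies by at most $CN$, and the bound follows.

In general, let $g_u^m$ correspond to mollifications of $\bar w$. By Fatou's lemma, the integral in $u$ of $\liminf_m\int|\nabla g^m_u|^2d\mu_u$ is at most $CN$. Whenever this lower limit is finite, a subsequence realising it converges weakly in ${\rm H}^1$ and strongly in ${\rm L}^2$. Its limit is $g_u$, because the distributions of $X_u$ converge. We conclude by lower semicontinuity.\hfill$\Box$

\subsection{First bounds in the random potential}

From now on $P^W:=P^W_{1,x_0}$ is the quenched distribution and $\mathbb P:=\mathbf P\otimes P^W$ the annealed one, with expectations $E^W$ and $\mathbb E$. Almost sure statements refer to $\mathbb P$. Set
\[
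\nu:=\min(\beta^+/H,\,1/2).
\]
By Lemma \ref{env} i), $|W(y)-W(z)|\leq R^H(\ln R)(|y-z|/R)^\gamma$ on $Q_R$ for all large $R$. Hence there is a constant $C_1\geq1$ such that, for each $\ve\in(0,1/2)$, a.s. for all large $t$,
\begin{align}
&(r,R)=(t^{-C_1},t)\ \mbox{ is admissible on }[1,4t],\label{crude}\\
&(r,R)=(t^{\nu-C_1\ve},t^{\nu+\ve})\ \mbox{ is admissible on }[t^{1-\ve},4t],\ \mbox{ provided }\beta\geq0.\label{fine}
\end{align}
They are then admissible on all subintervals. In (\ref{fine}), $N=t^{(C_1+1)\ve}$. We also put
\[
Z_k:=2^{-k}X_{4^k},\qquad Z_k^*:=2^{-k}\sup_{u\leq4^k}|X_u|,\qquad W^{(k)}:=2^{k(H-2\beta)}W_{2^k}.
\]
By (\ref{scaling}), $(2^{-k}X_{4^ku})_{1\leq u\leq4}$ is the diffusion with potential $W^{(k)}$ started from $Z_k$.

\begin{prop}\label{apriori}
\begin{enumerate}
\item[i)] If $2\beta<H$, there is a constant $C_0$ such that, a.s., $\Gamma(1,t)\leq C_0t^{\beta^+}\ln t$ for all large $t$.
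\item[ii)] If $2\beta\geq H$, then $\sup_k\mathbb E[Z_k^*]<\infty$. If $2\beta>H$, then also $\sup_kE^W[Z_k^*]<\infty$ a.s.
\item[iii)] For all $\beta\in\R$ and $\ve>0$, a.s., $\sup_{u\leq t}|X_u|\leq t^{\nu+\ve}$ for all large $t$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.} Let $2\beta<H$ and $t=2^k$. By (\ref{crude}), Proposition \ref{rise} and the Borel--Cantelli lemma, $\Gamma(1,2t\wedge\tau_t)\leq Ct^{\beta^+}\ln t$ for large $k$. For $\ve<1/2$, take $a\in\mathcal G_{1/2}\cap[t^{\nu+\ve/2},t^{\nu+\ve}]$. On the sphere of radius $a$ we have $W\geq t^{\beta^++H\ve/2}/2$. So $X$ does not reach this sphere before $2t\wedge\tau_t$, and therefore $\tau_t>2t$. This proves i), and iii) in this case.

Let $2\beta\geq H$. Under $P^w_{1,z}$, the variable $S:=\sup_{u\leq4}|X_u-z|$ satisfies, by (\ref{exit}),
\[
P^w_{1,z}(S\geq\rho)\leq C\exp\big(CA(w)(1+|z|+\rho)-c\rho^2\big).
\]
Its mean is thus at most $C\big(1+A(w)+\sqrt{A(w)(1+|z|)}\big)\leq|z|/2+C(1+A(w))$. Consequently
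\[
E^W[Z_{k+1}^*]\leq\tfrac34E^W[Z_k^*]+C\big(1+A(W^{(k)})\big).
\]
Now ii) follows from Lemma \ref{env} i), and iii) from ii) and the Borel--Cantelli lemma.\hfill$\Box$

\section{Asymptotic behaviour of the diffusion}

We call $X$ {\sl recurrent} if, a.s., it visits every nonempty open set at arbitrarily large times, and {\sl transient} if $|X_t|\to\infty$ a.s. We first settle this alternative. Then we describe the distribution of $X_t$ on, above and under the critical line.

\subsection{Recurrence, transience and trapping}

\begin{thm}\label{main}
Let $d\geq1$ and $H\in(0,1)$.
\begin{enumerate}
\item[i)] If $\beta<0$, then a.s. $X$ is bounded and $W(X_t)$ converges. If moreover $d=1$, then $X_t$ converges a.s.
\item[ii)] If $\beta\geq0$, and $d\leq2$ or $\beta<H/d$, then $X$ is recurrent.
\item[iii)] If $d\geq3$ and $\beta\geq H/d$, then $X$ is transient.
\end{enumerate}
\end{thm}

\begin{remarq}
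For $d=1$ and $H=1/2$, part i) is the convergence conjectured in \cite{Of}. The case $\beta=0$ of part ii) is the result of \cite{Ta2,KTT}.
\end{remarq}

\noindent{\bf Proof of Theorem \ref{main}.} {\sl Step a).} Assume that $\beta<0$ and let $t=2^k$. Apply Proposition \ref{rise} on $[t,4t]$ with the pair (\ref{crude}). Here $T_+=t^\beta$, and $\tau_t>2t$ for large $k$ by Proposition \ref{apriori}. The Borel--Cantelli lemma gives $\Gamma(2^k,2^{k+1})\leq Ck2^{k\beta}$ for large $k$. By subadditivity, $\Gamma(t,\infty)\to0$ a.s. Thus $W(X)$ is bounded above, and $X$ is bounded by Lemma \ref{wells}. Then $W(X_t)$ is bounded and its rises tend to $0$, so it converges. If $d=1$, the limit points of $X$ form an interval on which $W$ is constant, hence a single point.

{\sl Step b).} Assume that $0\leq\beta<H/(d\vee2)$ and fix a ball $\B(y_0,\delta)$. Let $\eta\leq1/2$. For large $a\in\mathcal G_\eta$ define $t$ by $a^H=4C_0t^\beta\ln t$, so that $a=t^{\beta/H+o(1)}$. As $W\geq a^H/2$ on $\partial\B_a$, Proposition \ref{apriori} i) shows that $X$ stays in $\B_a$ up to time $t$, once $a$ is large.

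On $\B_a$ we have $\big|W(y)-a^{H-1}|y-y_0|\big|\leq2\eta a^H$. So for $u\in[t/2,t]$ the density of $\mu_u$ is within a factor $t^{C\eta}$ of $\omega(|y-y_0|)$, where $\omega$ is a decreasing function. Let $D:=\B_a\setminus\overline\B(y_0,\delta)$ and $f\in{\rm C}_c^\infty(D)$. Along each ray from $y_0$, for $\delta\leq\rho\leq2a$,
\[
f(\rho)^2\omega(\rho)\leq\int_\delta^{2a}v^{1-d}dv\int_\delta^{2a}f'(v)^2\omega(v)\,v^{d-1}dv.
\]
Integrating in polar coordinates, we obtain the hypothesis of Proposition \ref{dirichlet} with
\[
\Lambda=C_\delta\,t^{C\eta}a^{d\vee2}\ln a.
\]
For small $\eta$ there is $\theta>0$ such that $\Lambda\leq t^{1-2\theta}$ for large $t$. Choose $\ve$ in (\ref{fine}) so that $N\leq t^\theta$. The probability of staying in $D$ during $[t/2,t]$ is then at most $\exp(Ct^\theta-t^{2\theta}/8)$. Hence the quenched probability of visiting $\overline\B(y_0,\delta)$ during $[t/2,t]$ tends to $1$ as $a\to\infty$ in $\mathcal G_\eta$. This proves recurrence.

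{\sl Step c).} Assume that $d\leq2$ and $2\beta\geq H$, and fix $\B(y_0,\delta)$ and $K\geq1$. In this step constants may depend on $\delta$ and $K$. Let $k$ be large, with $|Z_k|\leq K$ and $A(W^{(k)})\leq K$. Let $\Theta$ be the time that $(2^{-k}X_{4^ku})_{1\leq u\leq4}$ spends in $2^{-k}\B(y_0,\delta)$ during $[2,4]$, before leaving $Q_{K+2}$. By Lemma \ref{lower}, its mean given the past up to time $4^k$ is at least $c2^{-kd}$. By Lemma \ref{upper}, the transition density of the killed process over a time $v$ is at most $Cv^{-d/2}$. So the mean of $\Theta$, given the past up to the first visit, is at most
\[
C\int_0^2\min(1,2^{-kd}v^{-d/2})\,dv\leq Ck2^{-kd}.
\]
Therefore $X$ visits $\overline\B(y_0,\delta)$ during $[4^k,4^{k+1}]$ with conditional probability at least $c/k$.

By Proposition \ref{apriori} ii) and Fatou's lemma, $\liminf_n\frac1n\sum_{k\leq n}(|Z_k|+A(W^{(k)}))<\infty$ a.s. So, for some random integer $K$, the set of $k$ as above has positive upper density, and the sum of $1/k$ over this set diverges. The conditional Borel--Cantelli lemma completes the proof of ii).

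{\sl Step d).} Assume that $d\geq3$ and $\beta\geq H/d$, so that $d\nu\geq1$. Fix $\rho\geq1$. Let $t=2^k$ and take $(r,R)$ as in (\ref{fine}), with $\ve$ so small that $r\to\infty$. By Proposition \ref{apriori} iii), $\tau_R>4t$ for large $k$. So it is enough to prove that, for almost every $W$, the numbers
\[
\xi_k:=\sup_{x\in\T}\bar P_{t/2,x}\big(X\mbox{ visits }\overline\B_\rho\mbox{ during }[t,2t]\big)
\]
are summable. Write $\bar P$ for $\bar P_{t/2,x}$. By (\ref{stay}) with $r$ replaced by $1$, the probability above is at most $C\int_t^{3t}\bar P(X_u\in\B_{\rho+1})\,du$. By Lemma \ref{upper} and (\ref{stay}), on $\B_{\rho+1}$,
\[
p_u\leq Cr^{-d-2}\int_{u-r^2}^{u+r^2}\bar P(X_v\in\B_{3r})\,dv.
\]
Hence
\begin{equation}\label{xi}
\xi_k\leq C\rho^dr^{-d}\sup_x\int_{3t/4}^{4t}\bar P(X_v\in\B_{3r})\,dv.
\end{equation}

Let $D_v$ be the ball of radius $v^\nu\sqrt{\ln v}$ centred at $0$. It contains $\B_{3r}$ and is contained in $Q_R$. By Lemma \ref{env} i), $\osc_{D_v}V_v\leq C(\ln v)^{3/4}$. So the Poincar\'e inequality for $\mu_v$ on $D_v$ holds with constant $t^{2\nu+o(1)}$. The $\mu_v$-average of $g_v$ on $D_v$ is at most $\mu_v(D_v)^{-1/2}$. Moreover $\mu_v(\B_{3r})\leq Cr^d$, by (\ref{adm}) and $W(0)=0$. It follows that
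\[
\bar P(X_v\in\B_{3r})=\int_{\B_{3r}}g_v^2\,d\mu_v\leq t^{2\nu+o(1)}\int_\T|\nabla g_v|^2d\mu_v+\frac{Cr^d}{\mu_v(D_v)}.
\]
We insert this in (\ref{xi}) and apply Proposition \ref{entropy}:
\[
\xi_k\leq t^{(2-d)\nu+C\ve+o(1)}+C\rho^d\int_{3t/4}^{4t}\frac{dv}{\mu_v(D_v)}.
\]
The first term is summable in $k$ for small $\ve$. If $2\beta>H$, then $\mu_v(D_v)\geq v^{d/2-o(1)}$, and the second term is summable too. If $2\beta\leq H$, then $\mu_v(D_v)$ is distributed as $v^{d\nu}I_{\sqrt{\ln v}}$, and Lemma \ref{env} iii) gives
\[
\mathbf E\int^\infty\frac{dv}{\mu_v(D_v)}\leq C\int^\infty\frac{dv}{v^{d\nu}(\ln v)^{(d-H)/2}}.
\]
This is finite because $d\nu\geq1$ and $d-H>2$. Part iii) is proved.\hfill$\Box$

\subsection{On and above the critical line: $2\beta\geq H$}

By (\ref{scaling}), at the diffusive scale the potential is stationary if $2\beta=H$, and it tends to zero if $2\beta>H$.

\begin{thm}\label{diffusive}
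\begin{enumerate}
\item[i)] Assume that $2\beta=H$. There are probability measures $\pi_t$, $t\geq1$, which depend on $W$ but not on $x_0$, such that $(\pi_{e^u})_{u\geq0}$ is stationary and
\[
\lim_{t\to\infty}\big\|P^W(X_t/\sqrt t\in\cdot)-\pi_t\big\|=0\quad\mbox{a.s.}
\]
In particular, the annealed distribution of $X_t/\sqrt t$ converges to $\mathbf E[\pi_1]$.
\item[ii)] Assume that $2\beta>H$. For almost every $W$, under $P^W$, the process $(X_{a^2u}/a)_{u\geq0}$ converges in distribution to a standard Brownian motion as $a\to\infty$.
\end{enumerate}
\end{thm}

\begin{remarq}
For $d=1$ and $H=1/2$, part i) (with a rate of convergence) and the one-time version of part ii) are proved in \cite{Of}. As there, we combine a drift inequality with a coupling.
\end{remarq}

\noindent{\bf Proof of Theorem \ref{diffusive}.} Assume that $2\beta=H$. Run two copies $Z,Z'$ of the chain $(Z_k)$ in the same environment, from $z$ and from $0$, with a maximal coupling at each step. By Proposition \ref{apriori} ii) and Fatou's lemma, $\liminf_k(|Z_k|+|Z_k'|+A(W^{(k)}))<\infty$ a.s. By Lemma \ref{lower} and the conditional Borel--Cantelli lemma, the copies meet a.s. Take $z$ in a countable dense set and use the continuity in total variation from Proposition \ref{existence}. We get, for all $K$,
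\[
\Delta_K(t):=\sup_{|z|\leq K}\big\|P^W_{1,z}(X_t\in\cdot)-P^W_{1,0}(X_t\in\cdot)\big\|\longrightarrow0\quad\mbox{a.s.}
\]
For $s<1$ set $\pi^s(W):=P^W_{s,0}(X_1\in\cdot)$. If $s'<s$, the Markov property at time $s$, scaling and Proposition \ref{apriori} ii) give
\[
\mathbf E\|\pi^{s'}(W)-\pi^s(W)\|\leq C/K+\mathbf E[\Delta_K(1/s)].
\]
So $\pi^s(W)$ converges in mean, as $s\to0$, to a random probability measure $\pi(W)$. Let $\pi_t$ be the quenched distribution of $X_t/\sqrt t$ when $X_1$ has distribution $\pi(W)$. By (\ref{scaling}), for each $t$, $\pi_t=\lim_{s\to0}\pi^{s/t}(W_{\sqrt t})=\pi(W_{\sqrt t})$ a.s., which gives stationarity. The convergence in i) follows from $\Delta_K(t)\to0$.

Assume that $2\beta>H$. By Lemma \ref{env} i), $a^{H-2\beta}W_a\to0$ locally uniformly, a.s. By Proposition \ref{apriori} ii), $E^W[\sup_{u\leq\delta}|X_{a^2u}|/a]\leq C(W)\sqrt\delta$ whenever $a^2\delta\geq1$. By (\ref{scaling}) and the continuity in Proposition \ref{existence}, the increments of the rescaled process after time $\delta$ converge to those of a Brownian motion. Letting $\delta\to0$ gives ii).\hfill$\Box$

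\subsection{Under the critical line: $0<2\beta<H$}

In this subsection $\nu=\beta/H$, and we set
\[
\kappa:=1-2\beta/H,\qquad h_t:=\kappa\,t^\beta\ln t,\qquad\ell_t:=h_t^{1/H}.
\]
For $b\in\M_{h_t}$, let $G_{t,b}$ be the probability measure proportional to $e^{-W(y)/t^\beta}dy$ on the well $U_{h_t}(b)$.

\begin{thm}[Any dimension]\label{local}
Assume that $0<2\beta<H$.
\begin{enumerate}
\item[i)] Almost surely, $\displaystyle\sup_{1\leq u\leq v\leq t}\big(W(X_v)-W(X_u)\big)\sim h_t$ as $t\to\infty$.
\item[ii)] With $\alpha_{t,b}:=P^W(X_t\in U_{h_t}(b))$,
\[
\Big\|P^W(X_t\in\cdot)-\sum_{b\in\M_{h_t}}\alpha_{t,b}\,G_{t,b}\Big\|\longrightarrow0\quad\mbox{in }\mathbf P\mbox{-probability.}
\]
\item[iii)] Under $\mathbb P$, as $t\to\infty$, the variables $\sup_{u\leq t}|X_u|/\ell_t$ and $\ell_t/|X_t|$ are tight, and ${\rm dist}(X_t,\M_{h_t})/\ell_t\to0$ in probability.
\end{enumerate}
\end{thm}

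On the line the well can be identified. Let $b^-<0<b^+$ be the points of $\M_h$ next to the origin, and let $\zeta$ be the maximiser of $W$ on $[b^-,b^+]$. Set $b_h:=b^+$ if $\zeta<0$ and $b_h:=b^-$ otherwise. For $H=1/2$ this is the bottom of Brox's standard valley and, by \cite{Ke,Go}, $b_1$ has density
\begin{equation}\label{KG}
\frac2\pi\sum_{k\geq0}\frac{(-1)^k}{2k+1}\exp\Big(-\frac{(2k+1)^2\pi^2}8|x|\Big).
\end{equation}

\begin{thm}[Dimension one]\label{line}
Assume that $d=1$ and $0<2\beta<H$.
\begin{enumerate}
\item[i)] $\|P^W(X_t\in\cdot)-G_{t,b_{h_t}}\|\to0$ in $\mathbf P$-probability. Under $\mathbb P$, $(X_t-b_{h_t})/\ell_t\to0$ in probability, and $X_t/\ell_t$ converges in distribution to $b_1$.
\item[ii)] If $H=1/2$, then $\ell_t=(1-4\beta)^2t^{2\beta}\ln^2t$, the limit has density (\ref{KG}), and
\[
\limsup_{t\to\infty}\frac{X_t}{\ell_t\ln\ln t}=\frac8{\pi^2}\quad\mbox{a.s.}
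\]
\end{enumerate}
\end{thm}

\begin{remarq}
Theorem \ref{line} proves the conjecture of \cite{Of} for $0<\beta<1/4$. It also gives the fluctuations in the well. For $H=1/2$, the probability measure proportional to $e^{-W}$ on $U_n(b_n)$, recentred at $b_n$, converges in distribution as $n\to\infty$ to the one proportional to $e^{-\mathcal R}$, where $\mathcal R$ is a two-sided Bessel process of dimension $3$ (see \cite{Ta1,AD}). By scaling, $(X_t-b_{h_t})/t^{2\beta}$ therefore converges under $\mathbb P$ to the distribution with density $\mathbf E[e^{-\mathcal R(x)}/\int e^{-\mathcal R}]$.
\end{remarq}

\noindent{\bf Proof of Theorem \ref{local}.} {\sl Step a).} We prove the upper bound in i). Fix $\eta\in(0,1)$. Let $t=(1+\ve)^k$ and take $(r,R)$ as in (\ref{fine}). By Proposition \ref{apriori}, a.s., $\tau_R>t$ for large $k$, and $\Gamma(1,t^{1-\ve})=o(h_t)$. By Proposition \ref{rise} on $[t^{1-\ve},(1+\ve)t]$,
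\[
P^W\big(\Gamma(t^{1-\ve},t)\geq(1+\eta)h_t,\ \tau_R>t\big)\leq C\,t^{\kappa+C\ve}\,t^{-\kappa(1+\eta)(1+\ve)^{-\beta}}.
\]
This is summable in $k$ for small $\ve$. By subadditivity and monotonicity, $\limsup_t\Gamma(1,t)/h_t\leq(1+\eta)(1+\ve)^\beta$ a.s.

{\sl Step b).} We prove the lower bound, with the same $t,r,R$. For $x\in Q_R$ let
\[
D_x:=\{y\in Q_R:\ W(x)-t^\beta<W(y)<W(x)+(1-\eta)h_t\}.
\]
Put $\theta:=\eta\kappa/5$. By the usual Poincar\'e inequality for ${\rm C}_c^\infty(Q_R)$, the hypothesis of Proposition \ref{dirichlet} holds on $D_x$, for $u\in[(1-\ve)t,t]$, with
\[
\Lambda=CR^2\exp\Big(\frac{(1-\eta)h_t}{(1-\ve)^\beta t^\beta}\Big)\leq t^{1-4\theta},
\]
if $\ve$ is small. We may also assume that $N\leq t^\theta$. So, started from $x$ at a time in $[(1-\ve)t,t-t^{1-2\theta}]$, the process leaves $D_x$ within a time $t^{1-2\theta}$, except with probability $\exp(Ct^\theta-t^{2\theta}/4)$.

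Start at time $(1-\ve)t$, and repeat this from each exit point. By (\ref{oscN}), at most $CN$ successive exits can occur through the lower level. They take a time $CNt^{1-2\theta}=o(t)$. Thus, outside an event of summable probability, either $\tau_R\leq t$ or some exit occurs through the upper level. Hence $\Gamma(1,t)\geq(1-\eta)h_t$ for large $k$. Letting $\ve\to0$ and $\eta\to0$, we obtain i).

{\sl Step c).} We reduce ii) and iii) to a statement about a fixed landscape. If $w$ is distributed as $W$, so is $W^t:=h_t\,w(\cdot/\ell_t)$. Since ii) and iii) involve one time $t$ only, we may replace $W$ by $W^t$. By i), for each $\eta>0$,
\begin{equation}\label{norise}
P^{W^t}\big(\Gamma(1,t)>(1+\eta)h_t\big)\longrightarrow0
\end{equation}
in probability. Every sequence of times has a subsequence along which this holds a.s., for all $\eta$. So we fix a generic $w$ and a sequence $t\to\infty$ satisfying (\ref{norise}). Until the end of the proof, wells and depths refer to $w$, and constants may depend on $w$. We set $Y_u:=X_u/\ell_t$.

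Let $O$ and $O'$ be the components of $\{w<2\}$ and $\{w<4\}$ which contain $0$, and choose $L$ with $\overline{O'}\subset Q_L$. By (\ref{norise}), $Y$ stays in $O$ up to time $t$ with probability tending to $1$. This gives the first tightness claim in iii). It also allows us to replace $X$ by the diffusion on the torus, with
\[
R=L\ell_t,\qquad r=\ell_t(\ln t)^{-2/\gamma}.
\]
For large $t$ this pair is admissible on $[t/2,2t]$, and $N=t^{o(1)}$. By Lemma \ref{wells} and genericity, we can fix $\eta<1/10$ such that no point of $\overline O$ has depth in $[1-5\eta,1+5\eta]$.

By Proposition \ref{entropy}, there is a time $u\in[t-t/\ln^2t,\,t]$ at which $\int|\nabla g_u|^2d\mu_u\leq t^{-1+o(1)}$. Set
\[
n:=h_t/u^\beta=\kappa\ln t+o(1),\qquad m(dy):=e^{-nw(y)}dy,
\]
and write the distribution of $Y_u$ on $Q_L$ as $g^2dm$. Since $\ell_t^2/t=t^{-\kappa+o(1)}$,
\begin{equation}\label{fisher}
\int_{Q_L}|\nabla g|^2dm\leq e^{-(1-\eta)n}.
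\end{equation}

{\sl Step d).} We describe the distribution of $Y_u$. Let $y$ and $z$ be joined by a path in $O'$ on which $w\leq w(y)+a$. Let $\B,\B'\subset O'$ be balls centred at $y$ and $z$, on which $w$ oscillates by at most $\eta$. Denote by $g_{\B'}$ the Lebesgue average of $g$ on $\B'$. Link $\B$ to $\B'$ by a finite chain of such balls, centred on the path. On all of them $w\leq w(y)+a+\eta$, while $w\geq w(y)-\eta$ on $\B$. The Poincar\'e inequality on each ball and (\ref{fisher}) give
\begin{equation}\label{chain}
\int_\B(g-g_{\B'})^2dm\leq Ce^{n(a-1+3\eta)},
\end{equation}
where $C$ depends on the chain but not on $t$.

Let $y\in\overline O\setminus\M_1$. Then $U_{1-5\eta}(y)\subset O'$ contains a point $z$ with $w(z)<w(y)$. Take $a=1-5\eta$, and take the balls so small that $\sup_{\B'}w<\inf_\B w$. As $\int g^2dm\leq1$, we have $g_{\B'}^2\leq C\exp(n\sup_{\B'}w)$. Therefore
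\[
\int_\B g^2dm\leq Ce^{-2\eta n}+2\,m(\B)\,g_{\B'}^2\longrightarrow0.
\]
By compactness, the mass concentrates on arbitrarily small balls around the points of the finite set $\M_1\cap\overline O$. For such a point $b$, apply (\ref{chain}) with $y=z=b$, $a=0$ and $\B'=\B$. It shows that the restriction of $g^2dm$ to $\B$ is within $o(1)$, in total variation, of a multiple of $m|_\B$. Let $m_b$ be the normalised restriction of $m$ to $U_1(b)$. It concentrates at $b$, by Lemma \ref{wells} and Laplace's method. Hence the distribution of $Y_u$ is within $o(1)$ of a convex combination of the $m_b$, $b\in\M_1\cap\overline O$.

{\sl Step e).} It remains to go from time $u$ to time $t$. Start $Y$ from $m_b$ at time $u$, and let $U:=U_{1+5\eta}(b)\subset O'$. With probability tending to $1$ we have $w(Y_u)<w(b)+\eta$, and then leaving $U$ requires a rise of $(1+4\eta)h_t$. By Proposition \ref{rise} on $[u,t+r^2]$, such a rise has probability at most $t^{-4\eta\kappa+o(1)}$. So $Y_t\in U$ with probability tending to $1$.

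On the torus, the function $\exp(-(\bar W^t-\min\bar W^t)/v^\beta)$ is nondecreasing in $v$, hence a supersolution of (\ref{forward}). Between $v=u$ and $v=t$ it changes by a factor $1+o(1)$, uniformly in space. By the maximum principle (for mollified potentials, then in the limit), the distribution of $Y_t$ is at most $(1+o(1))\,m/m(U_1(b))$ on $U$. Since $b$ has depth larger than $1+5\eta$, Laplace's method gives $m(U)\sim m(U_1(b))$. It follows that the distribution of $Y_t$ is within $o(1)$ of $m_b$.

The image of $m_b$ under $y\mapsto\ell_ty$ is within $o(1)$ of $G_{t,\ell_tb}$. As the wells are disjoint, ii) follows. The rest of iii) holds because $m_b$ concentrates at $b$ and $b\neq0$.\hfill$\Box$\\

\noindent{\bf Proof of Theorem \ref{line}.} {\sl Step a).} For i), we keep the setting of Step c) above, and define $b^\pm$ and $\zeta$ from $w$, with $h=1$. By symmetry we may assume that $\zeta<0$. By genericity, $\lambda:=\max_{[\zeta/2,b^+]}w<w(\zeta)$. For $v\in[1,t]$ and $y\in[\zeta,b^+]$ set
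\[
F(v,y):=\int_y^{b^+}\exp\Big(\frac{h_t}{v^\beta}\,(w(z)-\lambda)\Big)dz.
\]
Since $-\xi e^\xi\leq1$ for all real $\xi$, we have $\partial_vF\leq C/v$. By Remark \ref{dim1}, $F(v,Y_v)-C\ln v$ is a supermartingale until $Y$ leaves $(\zeta,b^+)$. For large $t$, $F(1,Y_1)\leq C$, whereas $F(v,\zeta)\geq ct^c$ for all $v\leq t$. So the probability that $Y$ hits $\zeta$ before $b^+$ and before time $t$ is at most $Ct^{-c}\ln t$.

By (\ref{norise}), once it has hit $b^+$, the process stays in $U_{1+2\eta}(b^+)$ up to time $t$, with probability tending to $1$. So, with probability tending to $1$, $Y_t\in(\zeta,b^+]\cup U_{1+2\eta}(b^+)$. Take $\eta$ so small that $b^+$ and its neighbours in $\M_1$ belong to $\M_{1+2\eta}$. By Lemma \ref{wells}, this interval then meets no well $U_1(b)$, $b\in\M_1$, other than that of $b^+$. Now i) follows from Theorem \ref{local} and the concentration of $m_{b^+}$.

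{\sl Step b).} Let $H=1/2$, and set $W^\#(y,z):=\sup\{W(z')-W(y'):y\leq y'\leq z'\leq z\}$. By L\'evy's theorem, $W^\#(y,y+\cdot)$ is distributed as the running maximum of a reflected Brownian motion. So, by Chung's results \cite{Ch},
\[
\mathbf P\big(W^\#(0,y)\leq h\big)\geq c\exp\Big(-\frac{\pi^2y}{8h^2}\Big)\quad\mbox{and}\quad\liminf_{y\to\infty}\frac{W^\#(x_0,y)}{\sqrt{y/\ln\ln y}}=\frac\pi{\sqrt8}\quad\mbox{a.s.}
\]
If $X_t>x_0$, then $W^\#(x_0,X_t)\leq\Gamma(1,t)\sim h_t$. Since $X_t\leq t$ for large $t$, the upper bound in ii) follows.

{\sl Step c).} For the lower bound, fix $\eta\in(0,1)$ and define $t_k$ by $h_{t_k}=k^k$, so that $\ln\ln t_k\sim\ln k$. Let $y_k:=(1-\eta)^3\frac8{\pi^2}k^{2k}\ln k$ and $z_k:=-k^{2k}$. The events
\[
\big\{W^\#(y_{k-1},y_k)\leq(1-\eta)k^k,\quad W^\#(z_k,z_{k-1})\leq\eta k^k/4,\quad W(z_k)-W(z_{k-1})\geq3k^k\big\}
\]
are independent, with probabilities at least $c_\eta k^{-(1-\eta)}$. So infinitely many occur. By the usual iterated logarithm law, the oscillation of $W$ on $[z_{k-1},y_{k-1}]$ is $o(k^k)$. Hence, for infinitely many $k$,
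\[
W^\#(z_k,y_k)\leq(1-\eta/2)k^k\quad\mbox{and}\quad W(z_k)\geq2k^k.
\]
For such $k$, put $t=t_k$ and $D=(z_k,y_k)$. If $f\in{\rm C}_c^\infty(D)$, then
\[
f(y)^2e^{-V_u(y)}\leq\int_y^{y_k}e^{V_u(z)-V_u(y)}dz\int_D(f')^2d\mu_u.
\]
As $|D|=t^{\nu+o(1)}$, Proposition \ref{dirichlet} applies on $[(1-\ve)t,t]$, with the pair (\ref{fine}) and $\Lambda\leq t^{1-\eta\kappa/4}$, for small $\ve$. So $X$ leaves $D$ before $t_k$ with quenched probability tending to $1$. By Theorem \ref{local} i), for large $k$ it cannot leave through $z_k$. Thus, a.s., $X$ reaches $y_k$ before $t_k$ for infinitely many $k$. Letting $\eta\to0$ completes the proof.\hfill$\Box$

\section{Appendix}

{\bf Proof of Lemma \ref{smooth}.} We use Nash's argument \cite{Na} and the forward-backward decomposition of Lyons and Zheng \cite{LZ}. Reversibility is replaced by the time reversal identity known as Crooks' relation \cite{Cr}.

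After a change of scale, and with $K$ multiplied by a constant, we may consider on the time interval $[0,1]$ a smooth potential $V_u$ with bounded derivatives, $|V|\leq K$ and $|\partial_uV|\leq K$. The transition density and its derivatives decay rapidly in space, which justifies the integrations by parts. A hat refers to the diffusion with potential $V_{1-u}$.

{\sl Step a).} Let $0\leq a<b\leq1$, and consider the measure $\mathbb Q:=\int\mu_a(dz)P_{a,z}$ on paths indexed by $[a,b]$. By the formulas of Girsanov and It\^o, its density with respect to Brownian motion started from Lebesgue measure is
\[
\exp\Big(-\frac{V_a(X_a)+V_b(X_b)}2+\int_a^b\Big(\frac{\partial_uV}2+\frac{\Delta V}4-\frac{|\nabla V|^2}8\Big)(u,X_u)\,du\Big).
\]
Let $\hat{\mathbb Q}$ be the measure under which the path, read backwards, is the hatted diffusion started from $\mu_b$. Its density is the same, except for the sign of $\partial_uV$. Therefore
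\begin{equation}\label{reversal}
e^{-K}\hat{\mathbb Q}\leq\mathbb Q\leq e^K\hat{\mathbb Q}\quad\mbox{and}\quad e^{-3K}\leq\frac{p(a,z;b,y)}{\hat p(1-b,y;1-a,z)}\leq e^{3K}.
\end{equation}

{\sl Step b).} Let $f_u:=p(0,x;u,\cdot)e^{V_u}$ and $F(u):=\int f_u^2d\mu_u$. By (\ref{energy}) and Nash's inequality $\|f\|_2^{2+4/d}\leq C\|\nabla f\|_2^2\|f\|_1^{4/d}$, we have $F'\leq-ce^{-CK}F^{1+2/d}+KF$. So $F(u)\leq Ce^{CK}u^{-d/2}$. The same holds from any initial time and for the hatted diffusion. By (\ref{reversal}) and the Chapman--Kolmogorov equation,
\begin{equation}\label{diag}
p(a,z;b,y)\leq Ce^{CK}(b-a)^{-d/2}.
\end{equation}

{\sl Step c).} We prove i) and ii). Let $b=2a$. For $u\in[a,b]$ put
\[
M_u:=X_u-X_a+\frac12\int_a^u\nabla V_v(X_v)dv,\qquad\hat M_u:=X_u-X_b+\frac12\int_u^b\nabla V_v(X_v)dv.
\]
Under $\mathbb Q$, given $X_a$, $M$ is a Brownian motion. Under $\hat{\mathbb Q}$, given $X_b$, $\hat M$ is a Brownian motion in reversed time. Moreover $2(X_u-X_a)=M_u+\hat M_u-\hat M_a$. Let $S$, $M^*$ and $\hat M^*$ be the suprema of $|X_u-X_a|$, $|M_u|$ and $|\hat M_u|$. Then $M^*\geq S$ or $\hat M^*\geq S/2$. So on the event
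\[
E(a,r):=\{|X_a-x|\leq6r,\ S\geq r\},
\]
either $M^*\geq r$, or $\hat M^*\geq r/2$ and $|X_b-x|\leq14\hat M^*$. Integrating over $X_a$ in the first case and over $X_b$ in the second, we get $\mathbb Q(E(a,r))\leq Ce^{CK}a^{d/2}e^{-cr^2/a}$. By (\ref{diag}),
\[
P_{0,x}(E(a,r))\leq Ce^{CK-cr^2/a}.
\]
Take $a_j:=2^{-j-1}$ and $r_j:=2^{-j/4}\rho/7$ for $j\geq0$. Then $\sum_jr_j<\rho$ and $\sum_{i>j}r_i\leq6r_j$. If $\sup_{u\leq1}|X_u-x|\geq\rho$, then $S\geq r_j$ on $[a_j,2a_j]$ for some $j$. The path is $1/3$-H\"older, so there is a largest such $j$, and for this one $E(a_j,r_j)$ occurs. Summing over $j$ proves i) for $\rho\geq1$, which is enough.

For ii), write $p(0,x;1,y)=\int p(0,x;\frac12,z)\,p(\frac12,z;1,y)\,dz$. Each $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$. Bound one factor by (\ref{diag}), and the integral of the other by i), using (\ref{reversal}) in the second case.

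{\sl Step d).} We prove iv). Let $V'$ be a second potential with the same bounds, and set $\varrho:=e^{-V}$ and $\varrho':=e^{-V'}$. Let $p=\varrho f$ solve (\ref{forward}) with $p_a=\varphi$, and let $g_u:=P'_{u,b}\psi$, so that $\varrho'\partial_ug=-\frac12\dv(\varrho'\nabla g)$. Then
\[
\frac d{du}\int\varrho'|\nabla g|^2=4\int\varrho'|\partial_ug|^2-\int(\partial_uV')\,\varrho'|\nabla g|^2.
\]
So $\nabla g$ and $\partial_ug$ are bounded in ${\rm L}^2([a,b]\times\R^d)$ by $Ce^{CK}\|\nabla\psi\|_2$. By (\ref{energy}), $f$ and $\nabla f$ are bounded there by $Ce^{CK}\|\varphi\|_2$. Since
\[
\frac d{du}\int pg=\int(\varrho-\varrho')\Big(f\,\partial_ug-\frac12\nabla f\cdot\nabla g\Big),
\]
we obtain, for all smooth rapidly decaying $\varphi$ and $\psi$,
\begin{equation}\label{stab}
\Big|\int\varphi\,(P_{a,b}\psi-P'_{a,b}\psi)\Big|\leq Ce^{CK}\|V-V'\|_\infty\|\varphi\|_2\|\nabla\psi\|_2.
\end{equation}

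{\sl Step e).} We prove iii). Let $K\leq1$ and $|x-y|\leq2$. By Step b), $\varphi:=p(0,x;\frac13,\cdot)$ satisfies $\|\varphi\|_2\leq C$. By Step b) and (\ref{energy}) for the hatted diffusion, there is $b\in[\frac23,\frac34]$ such that $\psi:=\hat p(0,y;1-b,\cdot)e^{V_b}$ satisfies $\|\nabla\psi\|_2\leq C$. By i), both $\varphi$ and $\psi$ have integral at least $c$ on $\B(x,C)$. Hence $\int\varphi\,P'_{1/3,b}\psi\geq c$ for the heat semigroup, which corresponds to $V'=0$. By (\ref{reversal}) and (\ref{stab}),
\[
p(0,x;1,y)\geq c\int\varphi\,P_{1/3,b}\psi\geq c\,(c-CK).
\]
This is bounded below by a positive constant when $K$ is small enough.\hfill$\Box$

\end{document}
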